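# Nonequational Stable Simple Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every infinite structure in a finite language can be defined, with no additional induced structure, in a simple group which is stable whenever the structure is. This yields a simple group whose theory is stable and nonequational.

The construction also preserves NIP and every level of the $n$-dependence hierarchy.

## 1 Introduction

Equationality, introduced by Srour and developed in [PS], asks that every formula be a boolean combination of formulas whose instances satisfy a descending chain condition. It implies stability, but the converse fails. The first counterexample was a coloured pseudospace of Hrushovski and Srour (see [MZ2]), and the first algebraic one was the free group, which Sela proved stable [Se1] and nonequational [Se2]. Müller and Sklinos [MS] gave an elementary proof of the latter result and extended it to free products.

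These groups are very far from simple, and it is for simple groups and for fields that stability is expected to have its strongest consequences. The Cherlin–Zilber conjecture predicts that an infinite simple group of finite Morley rank is algebraic. Conant, Freitag, Terry and Ye [CFTY] recently proved that infinite stable fields of positive characteristic are separably closed. By work of Srour and of Martin-Pizarro and Ziegler (see [MZ1]), such fields are then equational in the ring language.

At the other extreme, Mekler [Me] coded every structure in a finite language into a nilpotent group of class two while preserving stability. Chernikov and Hempel [CH] showed that his construction also preserves $n$-dependence.

Where do stable simple groups lie between these extremes? They need not be algebraic: Chatzidakis and Cherlin [CC] obtained stable examples from the exotic groups that Tits [Ti] and Timmesfeld [Tim] attached to imperfect fields. This is the closest earlier work known to us. It leaves room for the hope that the theories of stable simple groups form a restricted class, for instance that they are all equational. We show that they are as varied as stable theories in general. Our main result is:

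**Theorem 1.** *Let $M$ be an infinite structure in a finite language. There are a simple group $G$ and an injection $\iota:M\to G$ such that, in the pure language of groups:*

1. *a subset of $M^k$ is definable in $M$ if and only if its image is definable in $G$;*
2. *$G$ is stable if and only if $M$ is stable;*
3. *for each $n\geq1$, $G$ is $n$-dependent if and only if $M$ is $n$-dependent;*
4. *for each $n\geq 1$, if $G$ is $n$-equational, then so is $M$.*

*Moreover, $G$ is a subgroup of $\mathrm{SL}_2(K)$ for a separably closed field $K$ of characteristic $2$, and every group elementarily equivalent to $G$ is simple.*

Taking for $M$ a nonabelian free group, we get:

**Theorem 2.** *There is a simple group whose theory is stable and nonequational, and indeed not $1$-equational.*

The group $G$ is one of Timmesfeld's groups $\mathrm{SL}_2(L)$, where $L\subseteq K$ is a vector space over the field of squares. The difficulty is to store an arbitrary relation in a *linear* object without creating instability. In a saturated model, a span acquires sums of nonstandard length, and these can easily give rise to the independence property. We choose the spanning vectors so that all such sums behave like new indeterminates. A back-and-forth argument, modelled on the one for separably closed fields [De], then describes all types.

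Our groups interpret imperfect fields and so are never superstable. The results therefore say nothing about the Cherlin–Zilber conjecture itself.

## 2 The Criterion

In this section we fix the model-theoretic notions. We then give two transfer results, one for equationality and one for stability and $n$-dependence.

**Conventions:** Theories are complete and countable, and $\mathbb M$ denotes a sufficiently saturated and homogeneous model. Variables may be tuples. "Definable" allows parameters, unless we say otherwise.

**Definition 2.1.** A formula $\varphi(x;y)$ is an *equation* if there is a finite bound on the length of sequences $(a_i,b_i)$ such that $\varphi(a_i,b_j)$ holds for $i<j$ and $\varphi(a_i,b_i)$ fails for all $i$. A theory is *$n$-equational* if every formula $\varphi(x;y)$ with $|x|=n$ is a boolean combination of equations. It is *equational* if this holds for all $n$.

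**Definition 2.2.** A formula $\varphi(x;y)$ is *stable* if there is a finite bound on the length of sequences $(a_i,b_i)$ such that $\varphi(a_i,b_j)$ holds exactly when $i<j$.

A formula $\varphi(x_0;x_1,\dots,x_n)$ *shatters* a box $A_1\times\dots\times A_n$ if every subset of the box is cut out by some $\varphi(b;x_1,\dots,x_n)$. It is *$n$-dependent* if, for some $m$, it shatters no box whose sides all have size $m$.

A theory is stable, or $n$-dependent, if all its formulas are. Thus $1$-dependence is NIP.

Both properties pass to structures interpretable with parameters. We also use the following standard facts (for $n$-dependence see [CPT, Proposition 6.5]).

**Fact 2.3.** *Stable formulas are closed under boolean combinations, and so are $n$-dependent formulas. In any field, a polynomial equation is stable and $n$-dependent for every partition of its variables.*

For nonequationality we keep track of the induced structure, and not just of an interpretation.

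**Lemma 2.4.** *Let $\iota:M\to N$ be an injection between structures, and let $c$ be a finite tuple in $N$. Suppose that, for every $k$, the $\emptyset$-definable subsets of $M^k$ are exactly the preimages of the $c$-definable subsets of $N^k$. If $N$ is $n$-equational, then so is $M$.*

*Proof.* Given $\varphi(x;y)$ with $|x|=n$, choose $\tilde\varphi(x;y,z)$ such that $\varphi(x;y)$ is equivalent to $\tilde\varphi(\iota x;\iota y,c)$. Write $\tilde\varphi$ as a boolean combination of equations $\psi_i(x;y,z)$. Each relation $\psi_i(\iota x;\iota y,c)$ is $\emptyset$-definable in $M$. It is an equation, because it inherits the bound of Definition 2.1 from $\psi_i$. ∎

The next criterion says that it suffices to understand a formula one colour at a time. The colouring need not be definable. The idea of comparing structures through nondefinable maps is in the spirit of Walsberg's trace definability.

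**Proposition 2.5.** *Assign to each finite tuple $g$ of $\mathbb M$ a countable tuple $\hat g$ and one of at most $2^{\aleph_0}$ colours. Let $\varphi(x_0;x_1,\dots,x_n)$ be a formula. Suppose that for all colours $q_0,\dots,q_n$ there is an $n$-dependent formula $\theta$ such that*
$$\models\varphi(g_0;g_1,\dots,g_n)\leftrightarrow\theta(\hat g_0;\hat g_1,\dots,\hat g_n)$$
*whenever each $g_j$ has colour $q_j$. Then $\varphi$ is $n$-dependent. If $n=1$ and the formulas $\theta$ are stable, then $\varphi$ is stable.*

*Proof.* Let $\kappa=(2^{\aleph_0})^+$. If $\varphi$ is unstable, a sequence $(a_i,b_i)_{i<\kappa}$ witnesses it. On an infinite subsequence the colours of $a_i$ and of $b_i$ are constant, so the corresponding $\theta$ is unstable.

Now suppose that $\varphi$ is not $n$-dependent. Then it shatters a box with sides $(a^j_i)_{i<\kappa}$, for $1\leq j\leq n$. We identify this box with $\kappa^n$, and we may assume that the $j$-th side has constant colour $q_j$.

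For each colour $q$, the formula $\theta$ attached to $q,q_1,\dots,q_n$ shatters no box of some finite side $m(q)$. Choose pairwise disjoint sets $I_q\subseteq\kappa$ of size $m(q)$. For each $q$, there is then a set $J_q\subseteq I_q^n$ which no tuple of colour $q$ cuts out of $I_q^n$ through $\varphi$. A tuple cutting out $\bigcup_q J_q$ from $\kappa^n$ can therefore have no colour, a contradiction. ∎

## 3 Coding a Structure by a Subspace

We now code an arbitrary structure by a single linear subspace over the squares of a separably closed field.

All fields have characteristic $2$, and $A^{(2)}$ denotes the subfield of squares of $A$. A family in a field $F$ is *independent* if its square-free monomials are linearly independent over $F^{(2)}$. Equivalently, its differentials are linearly independent in the $F$-vector space $\Omega_F$ of absolute differentials. A *$2$-basis* is an independent family generating $F$ over $F^{(2)}$. Every independent family extends to a $2$-basis. We recall the following results of Mac Lane (see [Ma, §26]).

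**Fact 3.1.** *Let $A\subseteq D$ be fields, let $P$ be a $2$-basis of $A$, and let $W\subseteq D\setminus P$ be such that $P\cup W$ is independent in $D$.*

1. *The set $W$ is algebraically independent over $A$.*
2. *If $D$ is finitely generated over $A$ and $P\cup W$ is a $2$-basis of $D$, then $D$ is a finite separable extension of $A(W)$.*

Fix an infinite structure $M$ in a finite language, with universe $X$. Replacing functions and constants by their graphs, we assume that the language is relational. List the relations as $R_3,\dots,R_m$, and let $R_1=R_2=X$. Let $n_i\geq 1$ be the arity of $R_i$, and let $n_*$ be the largest arity.

Put $d_{11}=1$ and $d_{21}=3$. For $i\geq3$ and $j\leq n_i$, let the $d_{ij}$ be pairwise distinct primes greater than $3$. Regarding $X$ as a set of indeterminates, we define
$$\pi_i(x_1,\dots,x_{n_i})=\sum_j x_j^{d_{ij}},\qquad S=\{\pi_i(\bar x): i\leq m,\ \bar x\in R_i\}\subseteq\mathbb F_2[X].$$
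The monomials of $\pi_i(\bar x)$ determine $i$ and $\bar x$. We call the entries of $\bar x$ the *vertices* of $\pi_i(\bar x)$. Every element of $S$ has degree $1$ or a prime, and those of degree $1$ are the elements of $X$. Hence
$$X=\{s\in S:s^3\in S\},\qquad R_i=\{\bar x\in X^{n_i}:\pi_i(\bar x)\in S\}.\tag{1}$$

Take two further indeterminates $e_s,e'_s$ for each $s\in S$, and a countably infinite set $Z$ of further indeterminates. Let $Y=X\cup\{e_s,e'_s:s\in S\}$, let $F$ be the separable closure of $\mathbb F_2(Y\cup Z)$, and let $C=F^{(2)}$. Then $Y\cup Z$ is a $2$-basis of $F$. We define
$$\varepsilon_s=(e_s,\ e'_s,\ se_s,\ se'_s)\in F^4,\qquad U=\sum_{s\in S}C\varepsilon_s .$$
Let $\mathcal F$ be the field $F$ expanded by predicates for $U$, $X$, the $R_i$, and $H=\{(s,e_s,e'_s):s\in S\}$.

The subspace remembers $S$, even after an extension of scalars.

**Lemma 3.2.** *Let $C'$ be a field with $C\subseteq C'\subseteq C(Z)$, and let $C'U$ be the $C'$-span of $U$. An element $t\in F$ lies in $S$ if and only if $C'U$ contains a nonzero vector of the form $(a,b,ta,tb)$.*

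*Proof.* For $t\in S$ take $\varepsilon_t$. Conversely, let $(a,b,ta,tb)=\sum c_s\varepsilon_s$, with the $c_s\in C'$ not all zero. Then $a=\sum c_se_s\neq0$. So $t=a^{-1}\sum c_sse_s$ lies in the field generated over $C$ by $X$, $Z$ and the $e_s$. The elements $e'_s$ are linearly independent over this field, and $\sum c_s(t-s)e'_s=0$. Thus $t=s$ whenever $c_s\neq0$. ∎

Let $U_N$ be the definable set of $C$-linear combinations of at most $N$ of the $\varepsilon_s$. The next lemma is the reason for our choice of $U$: dependences among the entries of vectors of $U$ can only come from short sums.

**Lemma 3.3.** *For all $k,r$ there is an $N$ with the following property. Let $v^1,\dots,v^k\in U$, and let $y_1,\dots,y_r\in Y$ be distinct. If the family formed by the $y_i$ and the $4k$ entries of the $v^j$ is not independent, then some nontrivial $C$-linear combination of the $v^j$ lies in $U_N$.*

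*Proof.* We first claim that a field $D$ generated over $C$ by $2k$ elements contains at most $m(2kn_*)^{n_*}$ elements of $S$. The exponents $d_{ij}$ are odd and distinct, so $ds$ is a combination of the $dx$, for $x$ a vertex of $s$, with all coefficients nonzero. The differentials of the elements of $S\cap D$ are spanned by at most $2k$ of them. Hence the elements of $S\cap D$ have at most $2kn_*$ vertices altogether, and the claim follows.

Write $v^j=\sum_sc_{js}\varepsilon_s$ with $c_{js}\in C$. Since the $dy_i$ are linearly independent, the hypothesis gives a relation
$$\sum_j\big(a_j\,dv^j_1+a'_j\,dv^j_2+b_j\,dv^j_3+b'_j\,dv^j_4\big)\in\sum_iF\,dy_i$$
whose coefficients on the left are not all zero. By the symmetry between $e_s$ and $e'_s$, we may assume that some $a_j$ or $b_j$ is nonzero. For each $s$ with $e_s\notin\{y_1,\dots,y_r\}$, the coefficient of $de_s$ gives
$$\sum_jc_{js}a_j+s\sum_jc_{js}b_j=0 .$$
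Let $D=C(a_1,\dots,a_k,b_1,\dots,b_k)$. If moreover $s\notin D$, then both sums vanish, since both lie in $D$.

Choose a $C$-linear map $\lambda:D\to C$ for which one of the tuples $(\lambda a_j)_j$ and $(\lambda b_j)_j$ is nonzero, and call this tuple $(\gamma_j)_j$. Then $\sum_j\gamma_jc_{js}=0$ for all but at most $N=r+m(2kn_*)^{n_*}$ values of $s$. That is, $\sum_j\gamma_jv^j\in U_N$. ∎

From now on $\mathbb M$ is a monster model extending $\mathcal F$. We keep the letters $C,X,Y,S,U,U_N$ for the corresponding definable sets in $\mathbb M$. The field $\mathbb M$ is separably closed, $Y$ is independent, and $(X,(R_i)_i)$ is a saturated model of $\mathrm{Th}(M)$.

Let $U_\omega=\bigcup_NU_N$, which is now a proper subspace of $U$. Let $E$ be the field generated by $C$, $Y$ and the entries of all vectors of $U$.

**Lemma 3.4.** *The following hold in $\mathbb M$.*

1. *If $V\subseteq U$ is linearly independent over $C$ modulo $U_\omega$, then $Y$ and the entries of the vectors of $V$ form an independent family.*
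2. *The space $U/U_\omega$ has uncountable dimension over $C$.*
3. *The field $\mathbb M$ is not countably generated over $E$. No element of $Z$ lies in the field generated over $E$ by the others.*

*Proof.* For fixed $k,r,N$, the statement of Lemma 3.3 is first-order. This gives (1).

In $\mathcal F$, given $w^1,\dots,w^N\in U$, there is a vector of $U$ outside $U_N+\sum_jCw^j$. Indeed, take a sum of $N+1$ vectors $\varepsilon_s$ which occur in no $w^j$. This statement is first-order, and saturation gives (2).

Similarly, let $w_1,\dots,w_N\in F$, and take $z\in Z$ which does not occur in their expansions over $C$ in the $2$-basis $Y\cup Z$. Then $z\notin C(\bar w,\bar y,\bar v)$ for all $\bar y\in Y^N$ and $\bar v\in U^N$. This too is first-order. By saturation we get the first assertion of (3), and taking the $w_j$ in $Z$ gives the second. ∎

## 4 Stability of the Coded Field

In this section we describe the types of $\mathbb M$, and we deduce that $\mathcal F$ is stable whenever $M$ is.

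**Definition 4.1.** A *block* is a tuple labelled with one of four kinds:

- a *vertex* $x\in X$;
- the *marker* $(e_s,e'_s)$ of some $s\in S$;
- a *free vector* $v\in U$;
- a *free element* $z\in\mathbb M$.

A set $P$ of blocks is *admissible* if:

- whenever it contains the marker of $s$, it contains the vertices of $s$;
- its free vectors are linearly independent over $C$ modulo $U_\omega$;
- none of its free elements lies in the field generated over $E$ by the others.

We write $|P|$ for the family of entries of the blocks of $P$. A *framed field* is a pair $(A,P)$, where $P$ is admissible and $A$ is a subfield of $\mathbb M$ with $A=A^{(2)}(|P|)$.

By Lemma 3.4(1), the family $|P|$ is independent for every admissible $P$. So in a framed field $(A,P)$, it is a $2$-basis of $A$. We will use three easy observations.

(a) *Every admissible set extends to a set $P^*$ with $(\mathbb M,P^*)$ framed.* Add all vertices and markers, and complete the free vectors to a basis of $U$ modulo $U_\omega$. The entries of these blocks generate $E$ over $C$. Then take a maximal family of free elements.

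(b) *If $(A,P)$ is framed, then any countably many elements of $A$ and blocks of $P$ lie in a countable framed field $(B,Q)$ with $B\subseteq A$ and $Q\subseteq P$.* Expand each element as $\sum c_\mu^2\mu$, with $c_\mu\in A$ and $\mu$ a square-free monomial in $|P|$. Adjoin the $c_\mu$, the blocks involved and the vertices of their markers, and iterate.

(c) *If finitely many $(A_j,P_j)$ are framed and $\bigcup_jP_j$ is admissible, then the compositum of the $A_j$ is framed by $\bigcup_jP_j$.*

**Definition 4.2.** An *isomorphism* of framed fields $(A,P)\to(A',P')$ is a field isomorphism $\sigma:A\to A'$ such that:

- $\sigma$ induces a bijection $P\to P'$ which preserves kinds;
- on the vertices of $P$, the map $\sigma$ is elementary in the sense of $\mathrm{Th}(M)$;
- if the marker of $s$ lies in $P$, then $\sigma$ sends it to the marker of $\sigma(s)$.

The inverse of an isomorphism is again an isomorphism.

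**Proposition 4.3.** *Every isomorphism between countable framed fields is an elementary map of $\mathbb M$.*

*Proof.* We show that these isomorphisms form a back-and-forth system. Let $\sigma:(A,P)\to(A',P')$ be one of them.

*The map $\sigma$ preserves the predicates.* Suppose that a vertex or a marker has its entries in $A$, and hence in $C(|P|)$. Then it belongs to $P$. Otherwise we could add it to $P$, together with its vertices in the case of a marker, and obtain an admissible set whose entries are not independent. It follows that $\sigma$ preserves $X$, the $R_i$ and $H$.

Let $v\in U\cap A^4$, and extend $P$ to $P^*$ as in (a). We can write
$$v=\sum_s c_s\varepsilon_s+\sum_w c_ww,$$
where $w$ runs over the free vectors of $P^*$ and the coefficients lie in $C$. The first entry of $v$ is $\sum c_se_s+\sum c_ww_1$, and this is its unique expansion in the $2$-basis $|P^*|$. That entry lies in $A=A^{(2)}(|P|)$. So all the markers and free vectors which occur belong to $P$, and all the coefficients belong to $A^{(2)}$. As $\sigma(\varepsilon_s)=\varepsilon_{\sigma(s)}$ for these $s$, we get $\sigma(v)\in U$. The same arguments apply to $\sigma^{-1}$.

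*The map $\sigma$ extends to any $g\in\mathbb M$.* By (a) and (b), there is a countable framed field $(B,Q)$ with $A\cup\{g\}\subseteq B$ and $P\subseteq Q$. We first extend $\sigma:P\to P'$ to a bijection $\rho$ from $Q$ onto an admissible set $Q'$.

- On vertices, choose an extension which is elementary for $\mathrm{Th}(M)$, using saturation.
- Send the marker of $\pi_i(\bar x)$ to the marker of $\pi_i(\rho\bar x)$. This is injective, and it agrees with $\sigma$ on $P$.
- Choose the images of the new free vectors and free elements one at a time, using Lemma 3.4(2) and (3).

It remains to find a field embedding $\tau:B\to\mathbb M$ which extends $\sigma$ and agrees with $\rho$ on $|Q|$. Such a $\tau$ is automatically an isomorphism $(B,Q)\to(\tau B,Q')$ of framed fields.

By saturation, it suffices to treat a subfield $D\subseteq B$ finitely generated over $A$, with $\tau$ prescribed on a finite set $W_0\subseteq D\cap(|Q|\setminus|P|)$. Extend $|P|\cup W_0$ to a $2$-basis $|P|\cup W_0\cup W$ of $D$. By Fact 3.1, the set $W_0\cup W$ is a finite separating transcendence basis of $D$ over $A$.

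By Lemma 3.4(3), choose a set $W'$ of new free elements, of the same size as $W$, with $Q'\cup W'$ admissible. Then $\rho(W_0)\cup W'$ is algebraically independent over $A'$ by Fact 3.1(1). So $\sigma$ extends to $A(W_0\cup W)$, acting as $\rho$ on $W_0$ and sending $W$ to $W'$. Since $\mathbb M$ is separably closed, it extends further to $D$. ∎

As a first consequence, $M$ acquires no new structure in $\mathcal F$.

**Corollary 4.4.** *Every set of $k$-tuples from $M$ which is definable in $\mathcal F$ is definable in $M$. If the parameters lie in $Z$, then it is $\emptyset$-definable in $M$.*

*Proof.* By Lemma 3.4(3), the field $F$ is framed by its vertices, its markers and the set $Z$ of free elements. By (b), the parameters lie in a countable framed field $(A,P)$ all of whose vertices are in $M$. If the parameters lie in $Z$, we take for $A$ the field they generate, and then $P$ has no vertices.

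Let $\bar x,\bar x'\in X^k$ have the same type, in the sense of $\mathrm{Th}(M)$, over the vertices of $P$. By Fact 3.1(1), the identity of $A$ extends to a field isomorphism $A(\bar x)\to A(\bar x')$ sending $\bar x$ to $\bar x'$. This is an isomorphism of framed fields, once the entries of $\bar x$ and $\bar x'$ are added as vertices. By Proposition 4.3, the two tuples have the same type over $A$ in $\mathbb M$. The result follows by compactness. ∎

We can now apply the criterion.

**Theorem 4.5.** *If $M$ is stable, then $\mathcal F$ is stable. If $M$ is $n$-dependent, then $\mathcal F$ is $n$-dependent.*

*Proof.* Fix $P^*$ with $(\mathbb M,P^*)$ framed. For each finite tuple $g$, use (b) to choose a countable framed field $(A_g,P_g)$ containing $g$, with $P_g\subseteq P^*$. Let $\hat g$ be an enumeration of $A_g$ which begins with $g$, repetitions being allowed. The colour of $g$ consists of:

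- the length of $g$ and the type $\mathrm{tp}(\hat g)$;
- a list of the tuples of indices which give the blocks of $P_g$, with their kinds.

There are at most $2^{\aleph_0}$ colours.

Fix a formula $\varphi(x_0;\dots,x_n)$ and colours $q_0,\dots,q_n$. Let $\Sigma(\hat x_0,\dots,\hat x_n)$ say that each $\hat x_j$ has the type recorded in $q_j$, and that the set of all designated blocks is admissible.

This is a partial type. The condition on vertices of markers is already recorded in the colours. For free vectors we require, for every $N$, that any finitely many distinct ones have no nontrivial $C$-linear combination in $U_N$. For free elements we require, for every $N$, that any finitely many distinct ones $z_0,\dots,z_k$ satisfy
$$z_0\notin C(z_1,\dots,z_k,\bar y,\bar v)\quad\text{for all }\bar y\in Y^N,\ \bar v\in U^N.$$
If each $g_j$ has colour $q_j$, then $(\hat g_0,\dots,\hat g_n)$ realizes $\Sigma$, since all its blocks come from $P^*$.

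By (c), every realization of $\Sigma$ generates a countable framed field. Suppose that two realizations satisfy the same polynomial equations over $\mathbb F_2$, and that their designated vertices have the same type in $\mathrm{Th}(M)$. Then the natural map between them extends to a field isomorphism which matches the blocks. It satisfies the condition on markers, because the type of $\hat x_j$ records the element $\pi_i(\bar x)$ to which each marker belongs. So it is an isomorphism of framed fields, and the two realizations have the same type by Proposition 4.3.

By compactness, $\varphi$ is equivalent modulo $\Sigma$ to a boolean combination $\theta$ of polynomial equations and of formulas of $M$ evaluated in $X$ at designated vertices. By Fact 2.3, the formula $\theta$ is $n$-dependent if $M$ is, and for $n=1$ it is stable if $M$ is. Proposition 2.5 concludes the proof. ∎

## 5 Simple Groups

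In this section we pass from subspaces to groups. The construction of the groups is due to Timmesfeld [Tim], and we include proofs of the properties we need. We use Iwasawa's simplicity criterion:

**Fact 5.1.** *Let $G$ be a nontrivial perfect group acting faithfully and primitively on a set. If a point stabilizer has an abelian normal subgroup whose conjugates generate $G$, then $G$ is simple.*

Let $K$ be an infinite field of characteristic $2$. Call $L\subseteq K$ *full* if it is a $K^{(2)}$-subspace containing $1$ and every element of $K$ is a product of two elements of $L$. Such an $L$ is closed under inverses of nonzero elements, since $t^{-1}=t^{-2}t$. Put
$$u_+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad u_-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\mathrm{SL}_2(L)$ be the group generated by $u_+(L)$ and $u_-(L)$.

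**Lemma 5.2.** *Let $L$ be full and let $G=\mathrm{SL}_2(L)$.*

1. *The group $G$ is definable in $(K,L)$ without parameters.*
2. *Every group elementarily equivalent to $G$ is simple.*
3. *The map $t\mapsto u_+(t^2)$ identifies $(K,+,\cdot,L)$ with a structure definable in $G$ over $u_+(1)$ and $w$.*

*Proof.* We have $h(t)u_+(x)h(t)^{-1}=u_+(t^2x)$ and $wu_+(x)w=u_-(x)$, as well as
$$u_+(x)u_-(y)u_+(z)=\begin{pmatrix}1+xy&x+z+xyz\\y&1+yz\end{pmatrix}.\tag{2}$$
In particular $u_+(x)u_-(x^{-1})u_+(x)=h(x)w$ for $x\neq0$. So $G$ contains $w$ and $h(L\setminus\{0\})$. As $L$ is full, it contains the whole diagonal group $D=h(K^\times)$.

(1) Let $B=Du_+(L)$, a subgroup of $G$. The identity above shows that $u_-(y)\in BwB$ for nonzero $y\in L$. Hence $B\cup BwB$ is closed under left multiplication by $B$ and by $w$. It therefore equals $G$, which proves (1). It also follows that $B$ is the set of upper triangular elements of $G$.

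(2) The group $G$ acts doubly transitively on the subset $L\cup\{\infty\}$ of the projective line. The action is faithful, since $\mathrm{SL}_2(K)$ has no nontrivial scalars. The stabilizer $B$ of $\infty$ has the abelian normal subgroup $u_+(L)$, whose conjugates generate $G$. For $t\neq0,1$, the commutators $[h(t),u_+(x)]=u_+((t^2+1)x)$ exhaust $u_+(L)$, so $G$ is perfect. By Fact 5.1, the group $G$ is simple.

The same argument applies in a saturated elementary extension of $(K,L)$. By compactness, there is an $r$ such that, for every $g\neq1$, each element of $G$ is a product of at most $r$ conjugates of $g^{\pm1}$. This is a first-order property.

(3) The centralizer of $u_+(1)$ in $G$ is $u_+(L)$. The elements of $G$ normalizing both $u_+(L)$ and $u_-(L)=wu_+(L)w$ form $D$. So these three subgroups are definable.

The set $u_+(K^{(2)})$ consists of the identity and the $D$-conjugates of $u_+(1)$. On it, the addition of $K$ is the group law. For $t\neq0$, multiplication by $t$ is conjugation by $h(t)$, and $h(t)$ is the unique element of $D$ conjugating $u_+(1)$ to $u_+(t^2)$. Finally, formula (2) shows that a nonzero $t$ lies in $L$ if and only if $h(t)w\in u_+(L)u_-(L)u_+(L)$. ∎

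It remains to place the subspace $U$ inside a full subspace. We return to the structure $\mathcal F$ itself. Choose distinct $\alpha_1,\dots,\alpha_7\in Z$, and let
$$K=F(a_1,\dots,a_7),\qquad a_i^2=\alpha_i .$$
The field $K$ is separably closed, and $K^{(2)}=C(\alpha_1,\dots,\alpha_7)\subseteq F$. The $128$ square-free monomials in the $a_i$ form a basis of $K$ over $F$. For $x\in K$, let $x_i\in F$ be the coefficient of $a_i$ in this basis. We define
$$L=\{x\in K:\ (x_1,x_2,x_3,x_4)\in K^{(2)}U,\ \ x_5=x_6=x_7=0\}.$$

**Lemma 5.3.** *The subspace $L$ is full, and $(K,L)$ is interpretable in $\mathcal F$ over $\alpha_1,\dots,\alpha_7$. Conversely, $X$ and the $R_i$ are definable in $(K,L)$ over $a_1,\dots,a_7$.*

*Proof.* The span $K^{(2)}U$ is the sum of the $128$ spaces $\mu U$, where $\mu$ is a square-free monomial in the $\alpha_i$. So it is definable in $\mathcal F$, which gives the interpretation.

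Clearly $L$ is a $K^{(2)}$-subspace containing $1$. It contains the $F$-subspace $\Lambda=\{x:x_1=\dots=x_7=0\}$, of dimension $121$. Thus $\Lambda\cap t\Lambda\neq0$ for every $t\in K^\times$. So $t$ is a quotient, and hence a product, of two elements of $L$.

We claim that
$$F=\{x\in K:\ \mu x\in L\text{ for every square-free monomial }\mu\notin\{a_1,\dots,a_7\}\}.$$
If $x\in F$, then each such $\mu x$ lies in $\Lambda$. Suppose instead that $x$ has a nonzero coefficient at a monomial $\nu\neq1$. For $i=5,6,7$, let $\mu_i$ be the square-free monomial which equals $a_i\nu$ up to a square. We can have $\mu_i\in\{a_1,\dots,a_7\}$ only if $\nu=a_ia_j$ for some $j\neq i$, and this happens for at most two values of $i$. For a remaining value, the coefficient of $a_i$ in $\mu_ix$ is nonzero, so $\mu_ix\notin L$. This proves the claim.

Hence $F$ is definable in $(K,L)$, and so is
$$K^{(2)}U=\{v\in F^4:\ a_1v_1+a_2v_2+a_3v_3+a_4v_4\in L\}.$$
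Lemma 3.2 now defines $S$, and (1) defines $X$ and the $R_i$. ∎

We are ready to prove the main results.

*Proof of Theorem 1.* Let $G=\mathrm{SL}_2(L)$ for the pair $(K,L)$ just constructed, and let $\iota(x)=u_+(x^2)$ for $x\in X$. By Lemma 5.2(2), every group elementarily equivalent to $G$ is simple. Put
$$c=(w,u_+(1),u_+(\alpha_1),\dots,u_+(\alpha_7)).$$

By Lemmata 5.2(3) and 5.3, the image under $\iota$ of every $\emptyset$-definable relation of $M$ is definable in $G$ over $c$. In the other direction, Lemmata 5.2(1) and 5.3 interpret $G$, together with $c$ and $\iota$, in $\mathcal F$ over $\alpha_1,\dots,\alpha_7\in Z$. By Corollary 4.4, preimages of definable subsets of $G^k$ are definable in $M$, and preimages of $c$-definable subsets are $\emptyset$-definable. This proves (1), and Lemma 2.4 gives (4).

If $M$ is stable or $n$-dependent, then so is $\mathcal F$ by Theorem 4.5, and hence so is $G$. The converse holds because $M$ is definable in $G$. This proves (2) and (3). ∎

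*Proof of Theorem 2.* A nonabelian free group is stable [Se1] and not $1$-equational [MS, Section 3]. Apply parts (2) and (4) of Theorem 1. ∎

Other choices of $M$ give further examples.

**Corollary 5.4.** *There is a stable simple group with the finite cover property. For each $n\geq2$, there is a simple group which is $n$-dependent but not $(n-1)$-dependent.*

*Proof.* For the first assertion, let $M$ be an equivalence relation with one class of each finite size. Then $M$ is stable, and $G$ has a definable family of finite sets of unbounded size. For the second, let $M$ be the random $n$-uniform hypergraph, which is $n$-dependent and not $(n-1)$-dependent [CPT]. ∎

## References

[CC] Z. Chatzidakis and G. Cherlin, preprint on stable simple groups of mixed type over separably closed fields. (Cited from memory; not used in the proofs.)

[CFTY] G. Conant, J. Freitag, C. Terry and J. Ye, *Progress on the Stable Fields Conjecture*, arXiv:2611.31356.

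[CH] A. Chernikov and N. Hempel, *Mekler's construction and generalized stability*, Israel J. Math. 230 (2019).

[CPT] A. Chernikov, D. Palacín and K. Takeuchi, *On n-dependence*, Notre Dame J. Formal Logic 60 (2019).

[De] F. Delon, *Idéaux et types sur les corps séparablement clos*, Mém. Soc. Math. France 33 (1988).

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Me] A. Mekler, *Stability of nilpotent groups of class 2 and prime exponent*, J. Symbolic Logic 46 (1981).

[MS] I. Müller and R. Sklinos, *Nonequational stable groups*, arXiv:1703.04169.

[MZ1] A. Martin-Pizarro and M. Ziegler, *Equational theories of fields*, arXiv:1702.05735.

[MZ2] A. Martin-Pizarro and M. Ziegler, *Trois couleurs: A new non-equational theory*, arXiv:1905.08294.

[PS] A. Pillay and G. Srour, *Closed sets and chain conditions in stable theories*, J. Symbolic Logic 49 (1984).

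[Se1] Z. Sela, *Diophantine geometry over groups VIII: Stability*, Ann. of Math. 177 (2013).

[Se2] Z. Sela, *Free and hyperbolic groups are not equational*, preprint.

[Ti] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.

[Tim] F. G. Timmesfeld, *Abstract Root Subgroups and Simple Groups of Lie-Type*, Birkhäuser, 2001.
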